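\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\hbox{-}}

\title{Approximating clique covers in even-hole-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph is \emph{even-hole-free} if none of its induced cycles has
  even length.  A \emph{clique cover} is a partition of the vertex set
  into cliques.  The bisimplicial vertex theorem of Chudnovsky and
  Seymour yields a 2-approximation of a minimum clique cover in
  even-hole-free graphs.

  We give an efficient polynomial time approximation scheme for this
  problem: for every $\eps>0$, a clique cover of size at most $1+\eps$
  times the optimum can be computed in time $g(\eps)n+n^{O(1)}$, where
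  the exponent does not depend on $\eps$.  The algorithm cuts the graph
  along separators made of few cliques, and then shrinks every piece to
  bounded size.
\end{abstract}

\section{Introduction}

All graphs are finite and simple.  A \emph{hole} is an induced cycle of
length at least~4, a \emph{square} is a hole of length~4, and a graph is
\emph{even-hole-free} if all its holes have odd length.  A \emph{clique
cover} of $G$ is a partition of $V(G)$ into cliques.  We write
$\theta(G)$ for the least size of a clique cover, $\alpha(G)$ for the
largest size of an independent set, and $\omega(G)$ for the largest size
of a clique.

Maximum clique, maximum independent set, coloring and minimum clique
cover are all solvable in polynomial time in perfect graphs.  Much of the
work on even-hole-free graphs asks which of these problems stay tractable
there (see the survey~\cite{survey}).  Maximum clique is easy, because
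square-free graphs have few maximal cliques.  For independent sets,
Chudnovsky, Thomass\'e, Trotignon and Vu\v skovi\'c~\cite{cttv} solved
the pyramid-free case by bounding the number of minimal separators.  For
the whole class, a fixed-parameter algorithm~\cite{htt}, an approximation
scheme~\cite{bttw} and a quasi-polynomial algorithm~\cite{tin4} were
obtained, and Hoang~\cite{hoang} recently gave a polynomial algorithm for
the unweighted problem.

These results do not carry over to clique cover.  An independent set
meets a clique in at most one vertex, so dynamic programming can afford a
separator made of a few cliques.  A partial clique cover, in contrast,
may use any subset of such a separator.  The best ratio for clique cover
in polynomial time that we know of in the literature is~2, and it follows
from the existence of bisimplicial vertices~\cite{cs}.

Our main result is that the ratio can be made arbitrarily close to~1,
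with a running time whose exponent does not depend on the accuracy.  This
is an approximation result only.  It does not decide the exact complexity
of clique cover, and it falls short of the main structural question on
the class, which is whether the bound $\chi\le 2\omega-1$ of~\cite{cs}
can be improved by a constant factor.

Section~\ref{s:results} contains the precise statements and the two known
theorems that we use.  Section~\ref{s:sep} is about separators and
Section~\ref{s:red} is about graphs with no dominated vertex.  The
algorithm is given in Section~\ref{s:final}.

\subsection*{Notation}

For $X\subseteq V(G)$, $G[X]$ is the subgraph induced by $X$ and $G\sm X$
is $G[V(G)\sm X]$.  We identify a set of vertices with the subgraph that
it induces when no confusion can arise.  The neighborhood of $v$ is
$N(v)$.  We set $N[v]=N(v)\cup\{v\}$, $N[Y]=\bigcup_{y\in Y}N[y]$ and
$N_X(v)=N(v)\cap X$.  Two sets are \emph{anticomplete} if they are
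disjoint and no edge joins them.

A vertex is \emph{bisimplicial} if its neighborhood is the union of two
cliques.  A vertex $u$ \emph{dominates} a vertex $v\ne u$ if
$N[v]\subseteq N[u]$.  A graph is \emph{reduced} if no vertex dominates
another one.

\section{Results}
\label{s:results}

Here is the main theorem (proved in Section~\ref{s:final}).

\begin{theorem}
  \label{th:main}
  There are a computable function $g$ and an algorithm that, given
  $0<\eps\le 1/2$ and an even-hole-free graph $G$ on $n$ vertices,
  outputs a clique cover of $G$ of size at most
  \[
    \theta(G)+\eps\,\alpha(G)\ \le\ (1+\eps)\,\theta(G)
  \]
  in time $g(\eps)n+n^{O(1)}$.  The exponent is an absolute constant.
\end{theorem}

We rely on two known theorems.  The first is due to Chudnovsky and
Seymour.

\begin{theorem}[\cite{cs}]
  \label{th:cs}
  Every non-null even-hole-free graph has a bisimplicial vertex.
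\end{theorem}

The second is due to Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl.

\begin{theorem}[\cite{xv}]
  \label{th:dom}
  There is an integer $d\ge1$ such that, for every even-hole-free graph
  $G$ with non-negative vertex weights, some set $Y$ of at most $d$
  vertices has the following property: every component of $G\sm N[Y]$
  has at most half of the total weight.
\end{theorem}

We fix such a $d$ and set $c=115d$.

The outline of our algorithm is that of Lipton and Tarjan~\cite{lt}:
remove cheap separators until the pieces are small, and solve the pieces
exactly.  For clique cover, the cost of a separator is the number of
cliques needed to cover it, and this must be small compared with the
optimum.  It is proved in~\cite{tin4} that even-hole-free graphs have
tree decompositions whose bags have independence number $O(\log^{10}n)$.
Since $n$ is not bounded by any function of $\theta$, this does not lead
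to pieces with bounded optimum.  We need a bound that does not involve
$n$ (proved in Section~\ref{s:sep}).

\begin{theorem}
  \label{th:sep}
  Given an even-hole-free graph $G$ with $\alpha(G)\ge 64c^2$, one can
  compute in polynomial time a set $X\subseteq V(G)$ and a partition of
  $X$ into at most $c\sqrt{\alpha(G)}$ cliques, such that every component
  $D$ of $G\sm X$ satisfies $\alpha(D)\le\alpha(G)/2$.
\end{theorem}

A piece with $\theta\le r$ could be solved by trying all $r$-tuples of
maximal cliques, but then the exponent would depend on $\eps$.  We avoid
this with the next statement (proved in Section~\ref{s:red}).

\begin{theorem}
  \label{th:red}
  There is a computable function $f$ such that every reduced
  even-hole-free graph $G$ with $\theta(G)\le r$ has at most $f(r)$
  vertices.
\end{theorem}

The analysis of the algorithm also has a structural consequence.  Let
$\rho$ be the supremum of $\theta(G)/\alpha(G)$ over all non-null
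even-hole-free graphs, and let $\rho_N$ be the maximum over those with at
most $N$ vertices.  The 5-hole and Theorem~\ref{th:cs} show that
$3/2\le\rho\le2$.

\begin{corollary}
  \label{cor}
  From $0<\eps\le1/2$ one can compute an integer $N$ such that
  $\rho_N\le\rho\le\rho_N+\eps$.  In particular, $\rho$ is a computable
  real number.
\end{corollary}

\subsection*{Two examples}

Theorem~\ref{th:main} cannot be proved by comparing the output with a
maximum independent set or with the natural linear relaxation.  The
disjoint union of $k$ holes of length~5 has $\alpha=2k$, fractional clique
cover number $5k/2$, and $\theta=3k$.

In Theorem~\ref{th:red} it is not enough to exclude squares.  Consider the
graph on $\mathbb Z_{5k}$ in which two vertices are adjacent when their
cyclic distance is at most $k$.  It is reduced, and it is covered by five
cliques.  Every hole winds around the cycle and so has length at least~5.
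Yet the graph has $5k$ vertices.

\section{Separators made of few cliques}
\label{s:sep}

We start with the greedy algorithm that gives the ratio~2.

\begin{lemma}
  \label{l:greedy}
  Given an even-hole-free graph $G$, one can compute in polynomial time
  an independent set $I$ and a clique cover of size at most $2|I|$.
\end{lemma}

\begin{proof}
  A vertex $v$ is bisimplicial exactly when the complement of $G[N(v)]$ is
  bipartite.  So, by Theorem~\ref{th:cs}, we can find such a vertex and a
  partition of $N[v]$ into at most two cliques.  Put $v$ in $I$, delete
  $N[v]$, and repeat until no vertex is left.
\end{proof}

We fix a deterministic version of this algorithm and denote by $\gamma(G)$
the size of the set $I$ that it returns.  Thus
\begin{equation}
  \label{e:gamma}
  \gamma(G)\le\alpha(G)\le\theta(G)\le2\gamma(G).
\end{equation}

The separator $N[Y]$ of Theorem~\ref{th:dom} may be expensive, because a
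vertex of $Y$ may have a large independent set in its neighborhood.  The
next two lemmas show that all such vertices can be removed at a small
cost.

\begin{lemma}
  \label{l:three}
  Let $G$ be even-hole-free and let $\mathcal K$ be a clique cover of $G$.
  Let $u$ and $v$ be distinct non-adjacent vertices, and let
  $J_u\subseteq N(u)$ and $J_v\subseteq N(v)$ be independent sets.  Then
  at most three members of $\mathcal K$ meet both $J_u$ and $J_v$.
\end{lemma}

\begin{proof}
  Since $G$ has no square, $Q=N(u)\cap N(v)$ is a clique.  So $Q$
  contains at most one vertex of $J_u$ and at most one vertex of $J_v$.

  Suppose that four members of $\mathcal K$ meet both $J_u$ and $J_v$.
  Then two of them, say $K$ and $K'$, contain no vertex of
  $(J_u\cup J_v)\cap Q$.  Let
  \[
    x\in J_u\cap K,\quad y\in J_v\cap K,\quad
    x'\in J_u\cap K',\quad y'\in J_v\cap K'.
  \]
  The vertices $x,x'$ are not adjacent to $v$, and $y,y'$ are not adjacent
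  to $u$.  Hence $u\dd x\dd y\dd v\dd y'\dd x'\dd u$ is a cycle of
  length~6.  As $J_u$ and $J_v$ are independent, its only possible chords
  are $xy'$ and $x'y$.  If $xy'$ is an edge, then $\{u,x,y',x'\}$ induces
  a square.  If $x'y$ is an edge, then $\{u,x',y,x\}$ induces a square.
  So the cycle is an even hole, a contradiction.
\end{proof}

\begin{lemma}
  \label{l:big}
  Let $G$ be an even-hole-free graph with a clique cover of size at most
  $m$, where $m\ge1$, and let $s\ge\sqrt{6m}$ be an integer.  Let $B$ be a
  set of vertices such that $\alpha(N(v))\ge s$ for all $v\in B$.  Then
  $\alpha(B)\le s/3$.
\end{lemma}

\begin{proof}
  Otherwise $B$ contains an independent set $\{v_1,\dots,v_t\}$ with
  $t=\lfloor s/3\rfloor+1$.  For each $i$, choose an independent set
  $J_i\subseteq N(v_i)$ of size $s$, and let $\mathcal K_i$ be the set of
  members of the cover that meet $J_i$.  Then $|\mathcal K_i|=s$, and
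  $|\mathcal K_i\cap\mathcal K_j|\le3$ for $i\ne j$ by
  Lemma~\ref{l:three}.  Since $t-1\le s/3<t$, we obtain
  \[
    m\ \ge\ \Bigl|\bigcup_i\mathcal K_i\Bigr|
     \ \ge\ ts-3\binom t2\ \ge\ \frac{ts}{2}\ >\ \frac{s^2}{6}\ \ge\ m,
  \]
  a contradiction.
\end{proof}

We can now prove Theorem~\ref{th:sep}.  In step~(2) below, a separator
that is balanced for one maximum independent set is shown to be almost
balanced for all independent sets.  This exchange argument is known from
the work on tree-independence number, see~\cite{tin2}.

\begin{proof}[Proof of Theorem~\ref{th:sep}]
  Set $a=\alpha(G)$, $m=2\gamma(G)$ and $s=\lceil\sqrt{6m}\,\rceil$.  The
  graph has a clique cover of size at most $m$, and
  $s\le\sqrt{12a}+1\le5\sqrt a$.  Let
  \[
    B=\{v\in V(G):\gamma(N(v))\ge s\}\qquad\text{and}\qquad G'=G\sm B.
  \]
  For $Y\subseteq V(G')$ with $|Y|\le11d$, set $X_Y=B\cup N[Y]$.

  \medskip\noindent(1) \emph{A partition of $X_Y$ into at most $c\sqrt a$
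  cliques can be computed in polynomial time.}

  \medskip
  By Lemma~\ref{l:big}, $\alpha(B)\le s/3$, so Lemma~\ref{l:greedy} covers
  $B$ with at most $2s/3$ cliques.  Every $y\in Y$ satisfies
  $\gamma(N(y))<s$, so the same lemma covers $N[y]$ with at most $2s$
  cliques.  The total is at most $2s/3+22ds\le23ds\le c\sqrt a$, and the
  cliques are made disjoint by removing repeated vertices.  This
  proves~(1).

  \medskip\noindent(2) \emph{For some $Y\subseteq V(G')$ with
  $|Y|\le11d$, every component $D$ of $G\sm X_Y$ satisfies
  $\alpha(D)\le a/8+c\sqrt a$.}

  \medskip
  Let $I$ be a maximum independent set of $G$.  Give weight~1 to the
  vertices of $I$ and weight~0 to the others.  Apply Theorem~\ref{th:dom}
  to $G'$ and delete the separator that it provides.  All components now
  have weight at most $a/2$, and at most three of them have weight more
  than $a/4$.  Apply the theorem to each of those and delete the
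  separators.  All components now have weight at most $a/4$, and at most
  seven of them have weight more than $a/8$.  Do the same for those.

  Let $Y$ be the union of the at most eleven sets given by
  Theorem~\ref{th:dom}.  Every deleted vertex lies in $N[Y]$, so every
  component $D$ of $G\sm X_Y$ satisfies $|I\cap D|\le a/8$.  If $J$ is an
  independent set of $D$, then $J\cup(I\sm(D\cup X_Y))$ is independent.
  By the maximality of $I$ and by~(1),
  \[
    |J|\ \le\ |I\cap D|+|I\cap X_Y|\ \le\ a/8+c\sqrt a .
  \]
  This proves~(2).

  \medskip
  The algorithm tries all sets $Y\subseteq V(G')$ of size at most $11d$.
  It keeps one that minimizes the largest value of $\gamma(D)$ over the
  components $D$ of $G\sm X_Y$ (this value is $0$ if there is no
  component), and it returns $X=X_Y$ with the partition given by~(1).
  By~(2) and~\eqref{e:gamma}, every component $D$ of $G\sm X$ satisfies
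  \[
    \alpha(D)\ \le\ 2\gamma(D)\ \le\ a/4+2c\sqrt a\ \le\ a/2,
  \]
  where the last inequality holds because $a\ge64c^2$.
\end{proof}

\section{Reduced graphs}
\label{s:red}

Dominating vertices play no role in clique covers.

\begin{lemma}
  \label{l:domination}
  If $u$ dominates $v$ in a graph $G$, then $\theta(G\sm u)=\theta(G)$,
  and a clique cover of $G\sm u$ can be turned into a clique cover of $G$
  of the same size in linear time.
\end{lemma}

\begin{proof}
  The clique that contains $v$ is included in $N[v]\subseteq N[u]$, so $u$
  can be added to it.
\end{proof}

The following fact is standard.

\begin{lemma}
  \label{l:nested}
  If $K$ and $K'$ are disjoint cliques of a square-free graph, then the
  sets $N_{K'}(x)$, $x\in K$, are totally ordered by inclusion.
\end{lemma}

\begin{proof}
  If $y\in N_{K'}(x)\sm N_{K'}(x')$ and $y'\in N_{K'}(x')\sm N_{K'}(x)$,
  then $\{x,y,y',x'\}$ induces a square.
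\end{proof}

To prove Theorem~\ref{th:red}, we show that a large clique in a reduced
graph starts a long chain of half graphs.  Such a chain must return to a
clique of the cover that it has already visited, and this creates an even
hole.  Ramsey arguments on the edges between a bounded number of cliques
are also used in the parameterized algorithm of~\cite{htt}.

\begin{proof}[Proof of Theorem~\ref{th:red}]
  Let $R(q;t)$ be the least integer such that every $q$-coloring of the
  pairs of a set of that size has a monochromatic subset of size $t$.  Set
  \[
    t_r=R\bigl(3^{r(r+1)};\,r+3\bigr),\qquad
    t_j=R(r;\,t_{j+1}+1)\quad(0\le j<r),\qquad f(r)=r\,t_0 .
  \]
  Let $G$ be a reduced even-hole-free graph with a clique cover
  $\mathcal K$ of size at most $r$, and suppose that $|V(G)|>f(r)$.

  A \emph{row} of length $t$ is a sequence $X^i=(x^i_1,\dots,x^i_t)$ of
  distinct vertices of one member of $\mathcal K$.  A \emph{chain} is a
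  list of rows $X^0,\dots,X^j$ of the same length such that, for every
  $i<j$, the rows $X^i$ and $X^{i+1}$ lie in different members of
  $\mathcal K$, and
  \[
    x^i_h \text{ is adjacent to } x^{i+1}_l
    \quad\Longleftrightarrow\quad l\le h .
  \]
  If we restrict all rows of a chain to the same set of indices and
  renumber these in increasing order, we again obtain a chain.

  \medskip\noindent(1) \emph{For every $0\le j\le r$, there is a chain
  $X^0,\dots,X^j$ whose rows have length $t_j$.}

  \medskip
  For $j=0$ this holds because some member of $\mathcal K$ has at least
  $t_0$ vertices.  Suppose that it holds for some $j<r$.  For $h<l$, the
  vertex $x^j_h$ does not dominate $x^j_l$.  So some member $K$ of
  $\mathcal K$ meets $N[x^j_l]\sm N[x^j_h]$, and $K$ is not the member
  that contains $X^j$.  Color the pair $\{h,l\}$ with such a $K$.

  By the definition of $t_j$, there are $t_{j+1}+1$ indices all of whose
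  pairs have the same color $K$.  Restrict the chain to these indices and
  renumber them $0,1,\dots,t_{j+1}$.  By Lemma~\ref{l:nested}, the sets
  $N_K(x^j_l)$ increase strictly with $l$.  For $1\le l\le t_{j+1}$,
  choose $x^{j+1}_l\in N_K(x^j_l)\sm N_K(x^j_{l-1})$.  These vertices are
  distinct, and $x^j_h$ is adjacent to $x^{j+1}_l$ if and only if
  $l\le h$.  After discarding the index $0$, we have the required chain.
  This proves~(1).

  \medskip
  Take the chain $X^0,\dots,X^r$ given by~(1).  Color each pair of indices
  $h<l$ by recording, for every ordered pair $(i,j)$ with $i\ne j$,
  whether $x^i_h$ and $x^j_l$ are equal, adjacent, or distinct and
  non-adjacent.  By the definition of $t_r$, we may restrict the chain to
  $r+3$ indices all of whose pairs have the same color.  The record
  ``equal'' does not occur, since it would give $x^j_2=x^i_1=x^j_3$.  So
  vertices with different lower indices are distinct.

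  For $i<j$, call the pair $(i,j)$ \emph{forward} if $x^i_h$ is adjacent
  to $x^j_l$ whenever $l<h$, and \emph{backward} if $x^i_h$ is adjacent to
  $x^j_l$ whenever $h<l$.  Since the coloring is constant, a pair that is
  not forward has none of the edges of the first kind, and a pair that is
  not backward has none of the edges of the second kind.  Every pair
  $(i,i+1)$ is forward and not backward.

  \medskip\noindent(2) \emph{There are $i_0<i_1<\dots<i_p$, with
  $2\le p\le r$, such that:
  \begin{itemize}
  \item each pair $(i_q,i_{q+1})$ is forward and not backward;
  \item the pair $(i_0,i_p)$ is backward;
  \item every other pair $(i_q,i_{q'})$ is neither forward nor backward.
  \end{itemize}}

  Two of the $r+1$ rows lie in the same member of $\mathcal K$, so a
  backward pair exists.  Choose a backward pair $(i,j)$ with $j-i$
  minimum.  Then $j\ge i+2$.  Choose $i=i_0<\dots<i_p=j$ such that
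  $p\ge2$ and all pairs $(i_q,i_{q+1})$ are forward, with $p$ minimum.
  This is possible because $i,i+1,\dots,j$ is such a sequence.

  By the choice of $(i,j)$, the only backward pair among these numbers is
  $(i_0,i_p)$.  Suppose that $(i_q,i_{q'})$ is forward, where $q'\ge q+2$
  and $(q,q')\ne(0,p)$.  Deleting $i_{q+1},\dots,i_{q'-1}$ then leaves a
  shorter sequence that still has at least three terms, a contradiction.
  This proves~(2).

  \medskip
  Write $y^q_l$ for $x^{i_q}_l$.  If $p$ is even, consider
  \[
    y^0_2\ \dd\ y^1_1\ \dd\ y^1_{p+2}\ \dd\ y^2_{p+1}\ \dd\ \cdots\ \dd\
    y^p_3\ \dd\ y^0_2 ,
  \]
  where the vertex taken in row $q$ is $y^q_{p+3-q}$ for $2\le q\le p$.
  If $p$ is odd, then $p\ge3$, and we consider
  \[
    y^0_2\ \dd\ y^1_1\ \dd\ y^1_4\ \dd\ y^2_3\ \dd\ y^2_{p+3}\ \dd\
    y^3_{p+2}\ \dd\ \cdots\ \dd\ y^p_5\ \dd\ y^0_2 ,
  \]
  where the vertex taken in row $q$ is $y^q_{p+5-q}$ for $3\le q\le p$.

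  In both lists the lower indices are pairwise distinct and at most
  $r+3$.  By~(2), the edges among the listed vertices are exactly the
  following: the edges inside a row; the edges $y^q_hy^{q+1}_l$ with
  $l<h$; and the edge between the vertex of row $0$ and the vertex of row
  $p$.  These are precisely the edges displayed.  So the first list is a
  hole of length $p+2$ and the second is a hole of length $p+3$.  In both
  cases $G$ has an even hole, a contradiction.
\end{proof}

\section{The main proof}
\label{s:final}

Given $0<\eps\le1/2$, set $r=\lceil16c^2/\eps^2\rceil$, and note that
$r\ge64c^2$.  The algorithm is described in Table~\ref{t:algo}.  In
step~\ref{step:split}, Theorem~\ref{th:sep} applies because
$\alpha(D)\ge\gamma(D)\ge r$.  We say that $D$ is \emph{split} at that
step.

\begin{table}[ht]
  \hrule\smallskip
  \begin{enumerate}
  \item Let $\mathcal D$ be the set of components of $G$, and let
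    $\mathcal S=\emptyset$.
  \item\label{step:split} While some $D\in\mathcal D$ satisfies
    $\gamma(D)\ge r$: apply Theorem~\ref{th:sep} to $D$ to obtain a set
    $X$ and a partition of $X$ into cliques, add these cliques to
    $\mathcal S$, and replace $D$ in $\mathcal D$ by the components of
    $D\sm X$.
  \item\label{step:reduce} For each $D\in\mathcal D$, delete dominating
    vertices one at a time until a reduced graph $D'$ is left.
  \item\label{step:solve} Find a minimum clique cover of each $D'$ by
    exhaustive search.  Turn it into a clique cover of $D$ by
    Lemma~\ref{l:domination}, putting the deleted vertices back in reverse
    order.
  \item Output $\mathcal S$ together with the covers found in
    step~\ref{step:solve}.
  \end{enumerate}
  \hrule
  \caption{The approximation scheme\label{t:algo}}
\end{table}

\begin{lemma}
  \label{l:cost}
  At the end of step~\ref{step:split}, $|\mathcal S|\le\eps\,\alpha(G)$.
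\end{lemma}

\begin{proof}
  For $j\ge0$, let $\mathcal L_j$ be the set of graphs $D$ that are split
  during the algorithm and satisfy $2^jr\le\alpha(D)<2^{j+1}r$.  Every
  split graph belongs to some $\mathcal L_j$.

  Of two split graphs, either they are anticomplete, or one is contained
  in a component created by splitting the other.  In the second case the
  independence number drops by a factor of at least~2, so the two graphs
  are not in the same $\mathcal L_j$.  Hence the members of $\mathcal L_j$
  are pairwise anticomplete, and
  $\sum_{D\in\mathcal L_j}\alpha(D)\le\alpha(G)$.

  Splitting $D\in\mathcal L_j$ adds at most
  $c\sqrt{\alpha(D)}\le c\,\alpha(D)/\sqrt{2^jr}$ cliques to
  $\mathcal S$.  Therefore
  \[
    |\mathcal S|\ \le\ \frac{c\,\alpha(G)}{\sqrt r}\sum_{j\ge0}2^{-j/2}
    \ \le\ \frac{4c}{\sqrt r}\,\alpha(G)\ \le\ \eps\,\alpha(G). \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
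  At all times, the cliques of $\mathcal S$ and the members of
  $\mathcal D$ partition $V(G)$.  So the output is a clique cover of $G$.
  By Lemma~\ref{l:domination}, step~\ref{step:solve} finds a minimum
  clique cover of each $D\in\mathcal D$.  The members of $\mathcal D$ are
  pairwise anticomplete, so a clique of $G$ meets at most one of them, and
  $\sum_{D\in\mathcal D}\theta(D)\le\theta(G)$.  With Lemma~\ref{l:cost},
  the output has size at most $\theta(G)+\eps\,\alpha(G)$.

  \medskip\noindent\textbf{Complexity analysis.}
  A graph that is split is connected and its independence number drops, so
  its separator is not empty.  Hence there are at most $n$ splits, and
  each takes time $n^{O(d)}$.  Step~\ref{step:reduce} takes polynomial
  time.  After step~\ref{step:split}, every $D\in\mathcal D$ satisfies
  $\theta(D)\le2\gamma(D)<2r$.  By Theorem~\ref{th:red}, $D'$ has at most
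  $f(2r)$ vertices.  Each of the at most $n$ exhaustive searches therefore
  takes a time that is bounded by a computable function of $\eps$.  The
  total is $g(\eps)n+n^{O(d)}$, and $d$ is an absolute constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
  Set $N=f(2r)$.  Clearly $\rho_N\le\rho$.  Run the algorithm on an
  even-hole-free graph $G$.  Each graph $D'$ has at most $N$ vertices, so
  \[
    \theta(D)=\theta(D')\le\rho_N\,\alpha(D')\le\rho_N\,\alpha(D).
  \]
  The members of $\mathcal D$ are pairwise anticomplete, so
  $\sum_{D\in\mathcal D}\alpha(D)\le\alpha(G)$.  By Lemma~\ref{l:cost},
  $\theta(G)\le(\rho_N+\eps)\,\alpha(G)$.
\end{proof}

We have made no attempt to optimize $g$, which grows very fast because of
the repeated use of Ramsey's theorem.  We do not know whether
$\rho=3/2$.

\end{document}
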